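\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{Distribution-Free Approximation Guarantees for Capped Policies
in Lost-Sales and Dual-Sourcing Inventory Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dual sourcing with backlogging and single sourcing with lost sales,
under periodic review and i.i.d.\ demand with finite mean. For dual sourcing,
the best \emph{capped dual-index} policy costs at most three times the optimum
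over all nonanticipating policies. This holds for every demand distribution,
every pair of lead times, and all cost parameters. The earlier constant factors
for such policies require Poisson demand and a limit in which lead time and
cost grow together. For lost sales, the best \emph{capped base-stock} policy
costs at most twice the optimum, improving the known factor $7/3$. Both ratios
tend to one as the slow lead time grows, uniformly over all demand
distributions and all express lead times. The cap cannot be dropped. The better
of the dual-index and tailored base-surge policies has an unbounded worst-case
ratio, as does the better of the base-stock and constant-order policies. The
guarantees come from an optimal stopping problem for demand read backward in
time. Its value is a lower bound on the optimal cost, and its stopping boundary
determines the policy parameters.
\end{abstract}

\section{Introduction}

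This paper concerns two inventory systems with delayed replenishment. In the
\emph{lost-sales model}, a firm buys from one supplier with a fixed lead time.
It pays for the stock it holds and for each unit of demand it cannot serve at
once. In the \emph{dual-sourcing model}, unserved demand waits at a cost, and
the firm can buy from a slow \emph{regular} supplier or pay a premium to a
faster \emph{express} supplier. In either system an optimal decision may depend
on every outstanding order, so the dimension of the dynamic program grows with
the lead time.

The usual heuristics either replace what has been sold or order at a constant
rate. The \emph{base-stock} (BS) policy for lost sales and the
\emph{dual-index} (DI) policy for dual sourcing are of the first kind. The
\emph{constant-order} (CO) and \emph{tailored base-surge} (TBS) policies are of
the second. A \emph{capped} policy does both: it orders up to a target but
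never orders more than a fixed quantity in one period. Capped base-stock and
capped dual-index policies are among the best heuristics in numerical studies
\cite{Xin21,SV}.

Xin \cite{Xin22} identified the explanation of this performance as a major
open question. He proved a factor of $1.79$ in both models, for Poisson demand
and in a limit where lead time and cost grow proportionally. Tong and Xu
\cite{TX} lowered the limiting factors to $1.249$ for lost sales and $1.600$
for dual sourcing. Both papers bound a capped policy by the better of its two
uncapped special cases. For lost sales there are also guarantees at finite
parameters: $\sqrt2$ for BS under continuous-review Poisson demand \cite{Hu},
and $7/3$ for capped base stock under general i.i.d.\ demand \cite{Xin26}. For
dual sourcing, we know of no constant factor that holds at all parameters for
the capped dual-index policy or any other standard heuristic.

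\subsection{Contributions and comparison with earlier guarantees}

We prove such a factor, and we show that it is a property of the capped class
that neither special case shares. Table~\ref{tab} lists the results. There $L$
is the lead-time difference in dual sourcing and the lead time plus one in
lost sales.

\begin{table}[ht]
\centering\small
\caption{Cost ratios relative to the unrestricted optimum. The last column
covers all i.i.d.\ demand with finite mean.}\label{tab}
\begin{tabular}{@{}P{.32\linewidth}P{.35\linewidth}P{.24\linewidth}@{}}
\toprule
Policy & Earlier result & This paper\\\midrule
Capped dual-index & $1.600$, Poisson limit \cite{TX} & $3-1/L$\\
Capped base-stock & $7/3$ \cite{Xin26} & $2-1/L$\\
Either capped policy, $L\to\infty$ & tends to $1$ for a fixed demand law and
express lead time \cite{XG16,XG18,CLX} & tends to $1$ uniformly in both\\
Better of DI and TBS & $1.600$, Poisson limit \cite{TX} & unbounded\\
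Better of BS and CO & $1.249$, Poisson limit \cite{TX} & unbounded\\
\bottomrule
\end{tabular}
\end{table}

The last two rows show that the comparison made in \cite{Xin22,TX} gives no
constant for general demand. The target and the cap must be analyzed together,
which Tong and Xu pose as a problem, along with guarantees at finite
parameters. Our constants are larger than theirs, and we do not improve their
bounds in the Poisson limit.

The argument has three steps. First, we read demand backward from a fixed
date. The inventory at any earlier date is independent of the demand read so
far, so every stopping rule gives a lower bound on the cost of every policy.
The best rule has a boundary $a_0\le\dots\le a_L$.

Second, the express orders or lost sales of a capped policy are bounded by its
largest total deficit over disjoint intervals of at least $L$ periods. We cut
these intervals along a randomly shifted grid. Each piece is a prefix or a
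suffix of a block, and the number $a_L$ controls both kinds. This settles the
lost-sales case.

Third, backlogging allows $a_L$ to be large compared with the optimal cost. We
show that $a_j\ge ja_L/L$. Together with a first-order condition, this bounds
$a_L$ by the optimal cost unless express supply is so expensive that doing
without it is nearly optimal.

\subsection{Related literature}

\paragraph{Lost-sales inventory.}
See \cite{BV} for a survey. Under tail conditions, BS is asymptotically optimal
for large penalties \cite{Huh}. CO is asymptotically optimal for long lead
times \cite{G16}, with an exponential rate that depends on the demand law
\cite{XG16}. Reiman \cite{Rei} compared the two policies under proportional
growth. Capped base-stock policies are studied in \cite{JT,Xin21}. The
dual-balancing policy of Levi, Janakiraman, and Nagarajan \cite{LJN} has factor
two and allows nonstationary demand. It computes each order from the whole
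pipeline, whereas our factor $2-1/L$ is achieved with two fixed numbers.

\paragraph{Dual sourcing.}
Fukuda \cite{Fuk} solved the case $L=1$. The DI, TBS, and capped dual-index
policies are developed in \cite{VS}, \cite{AV,JSS15}, and \cite{SV},
respectively. The last paper proves optimality in a robust model. Sheopuri,
Janakiraman, and Seshadri \cite{SJS} identified lost sales with express orders,
and we use that identification throughout. With the demand law and express
lead time fixed, TBS is asymptotically optimal as $L$ grows \cite{XG18}, at an
exponential rate \cite{CLX}. Moradi et al.\ \cite{MDAD} prove asymptotic
optimality of several heuristics, including the capped one, for large shortage
and express costs.

\paragraph{Lower-bound methods.}
Averaging over the pipeline by Jensen's inequality is due to Xin and Goldberg
\cite{XG16,XG18}. Tong and Xu \cite{TX} added mean constraints inside the
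lead-time window and solved them by raising low states to a common floor. The
variable $\xi$ in Lemma~\ref{lem:boundary} is their signed floor recursion,
applied once per period to general demand. We add its stopping representation,
the inequality for its boundary, and its use in constructing policies. The
link between random-walk maxima and stopping goes back to \cite{DLT}. Our
negative result uses a phenomenon in last passage percolation discovered by
Ganguly, Ginsburg, and Nam \cite{GGN}.

\paragraph{Organization.}
Section~\ref{sec:models} gives the models and theorems.
Sections~\ref{sec:ls} and~\ref{sec:ds} prove the two constant factors.
Section~\ref{sec:long} treats long lead times, and Section~\ref{sec:sep}
treats uncapped policies. Section~\ref{sec:impl} discusses parameters, integer
orders, and continuous review. The appendices contain the time-averaging
argument and the percolation estimate.

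\section{Models and main results}\label{sec:models}

Demands $D_1,D_2,\dots$ are i.i.d.\ and nonnegative, with mean
$\mu\in(0,\infty)$. For any sequence $z$, write $z(u,t]=z_{u+1}+\dots+z_t$, and
write $z(J)$ for its sum over a set $J$ of periods. Let $\mathcal F_t$ be the
information available at the end of period $t$. It includes $D_1,\dots,D_t$
and any randomization, and it is independent of later demand. Both models have
the form
\begin{equation}\label{eq:dyn}
 X_t=X_{t-1}+q_t-D_t+e_t,\qquad
 C(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E\,[G(X_t)+c\,e_t].
\end{equation}
Here $c>0$, the quantity $e_t\ge0$ is $\mathcal F_t$-measurable, and $q_t\ge0$
is $\mathcal F_{(t-L)^+}$-measurable for a fixed integer $L\ge1$. Quantities
are real, and the initial state is integrable. The infimum of $C(\pi)$ over all
such policies is $\OPT$.

\subsection{Lost-sales model and policies}

The lead time is $L-1$ periods. The order $q_t$ arrives before demand $D_t$,
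the amount $e_t=(D_t-X_{t-1}-q_t)^+$ is lost at penalty $c$ per unit, and
$X_t\ge0$ is carried over. The holding cost is $G(y)=hy$ with $h>0$. The
\emph{capped base-stock policy} with target $S$ and cap $\rho$ orders
\begin{equation}\label{eq:cap}
 q_{t+L}=\min\bigl\{\rho,\ (S-X_t-q(t,t+L-1])^+\bigr\}.
\end{equation}
BS is the case $\rho=\infty$, and CO is the case $S=\infty$.

\subsection{Dual-sourcing model and policies}

The express lead time is $L_E\ge0$ and the regular lead time is $L_E+L$. The
regular price is normalized to zero, so $c$ is the express premium. The state
$X_t$ is the \emph{express inventory position} after ordering: net inventory
plus all orders due within the express lead time. The express order is $e_t$,
and $q_t$ is the regular order placed $L$ periods earlier. Holding and
backorder costs $h,b>0$ are charged one express lead time in advance, as usual
\cite{SJS,XG18}. This gives
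\begin{equation}\label{eq:G}
 G(y)=\E\,[h(y-N)^++b(N-y)^+]=(h+b)\,\E(y-N)^+-b(y-\E N),
\end{equation}
where $N$ is an independent sum of $L_E+1$ demands. Our upper bounds use only
that $N$ is integrable. The function $G$ is convex, with slopes in $[-b,h]$.

The \emph{capped dual-index policy} with targets $s\le S$ and cap $\rho$ orders
$e_t=(s-X_{t-1}-q_t+D_t)^+$ by express and uses \eqref{eq:cap} for regular
orders. DI is the case $\rho=\infty$, and TBS is the case $S=\infty$. The
\emph{express-only} policy has $\rho=0$ and keeps $X_t=s$. We also admit the
\emph{regular-only} policy $s=-\infty$, $\rho=\infty$, for which
$X_t=S-D(t-L,t]$. Its cost is the limit of DI costs as $s\to-\infty$, because
DI has $e(t-L,t]\to0$ in mean, uniformly in $t$.

Setting $s=0$ gives the lost-sales dynamics, so we treat the two capped
policies together. We evaluate them from $X_0=s$ and an empty pipeline, or from
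$X_0=S$ if $s=-\infty$. Any fixed initial state can be brought there at finite
expected cost, so the convention does not affect the guarantees. In each
model, $C^*_{\rm cap}$ is the infimum cost over capped policies.

\subsection{Approximation guarantees}

\begin{theorem}\label{thm:main}
For every demand distribution, all lead times, and all cost parameters,
\[
 C^*_{\rm cap}\le\Bigl(2-\frac1L\Bigr)\OPT\quad\text{for lost sales},\qquad
 C^*_{\rm cap}\le\Bigl(3-\frac1L\Bigr)\OPT\quad\text{for dual sourcing}.
\]
\end{theorem}

Put $m=h$ for lost sales and $m=hb/(h+b)$ for dual sourcing, and let
$\gamma=c/(mL)$. Proportional growth keeps $\gamma$ fixed. When $\gamma$ is
small, capped policies are nearly optimal whatever the demand.

\begin{theorem}\label{thm:long}
For every demand distribution, all lead times, and all cost parameters,
\begin{align*}
 C^*_{\rm cap}&\le\bigl(1+2\sqrt\gamma+4\gamma\bigr)\OPT
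   &&\text{for lost sales},\\
 C^*_{\rm cap}&\le\bigl(1+17\sqrt{1+b/h}\;\gamma^{1/4}\bigr)\OPT
   &&\text{for dual sourcing}.
\end{align*}
\end{theorem}

The demand law and $L_E$ may vary with $L$, and the variance may be infinite.
The next theorem shows that the uncapped families have no constant factor,
even when we may choose between them.

\begin{theorem}\label{thm:sep}
For every $\Gamma>0$ and all sufficiently large $L$, there is a demand
distribution with finite support that has the following properties when
$h=c=1$.
\begin{enumerate}
\item In the lost-sales model, some capped policy costs at most $6$, while
every BS policy and every CO policy costs at least $\Gamma$.
\item In the dual-sourcing model with $L_E=0$ and $b=4(L+1)$, some capped
policy costs at most $6$, while every DI policy and every TBS policy costs at
least $\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Sample paths of a capped policy}

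Write $K=S-s$ and $U_t=X_t-s\ge0$. The processes $U,q,e$ depend on $(K,\rho)$
but not on $s$. An \emph{interval} is a set of consecutive periods, and it is
\emph{long} if it has at least $L$ periods.

\begin{lemma}\label{lem:path}
Let $K$ and $\rho$ be finite. For $t\ge L$ and $T\ge0$,
\begin{align}
 U_t&\le\max\Bigl\{K-D(t-L,t],\ \max_{0\le k<L}\bigl(k\rho-D(t-k,t]\bigr)\Bigr\},
   \label{eq:env}\\
 e(0,T]&\le K+D(0,L]+\max_{\mathcal J}\sum_{J\in\mathcal J}
   \bigl(D(J)-K-\rho(|J|-L)\bigr),\label{eq:pack}
\end{align}
where $\mathcal J$ ranges over families of disjoint long intervals in $(0,T]$.
\end{lemma}

\begin{proof}
We have $U_t=(U_{t-1}+q_t-D_t)^+$ and $0\le e_t\le D_t$. By induction, the
positive part in \eqref{eq:cap} is never needed, and
$U_{t-L}+q(t-L,t]\le K$. Iterating the recursion for $U$ over $L$ periods and
using $q\le\rho$ gives \eqref{eq:env}.

Put $A_t=q(0,t]$ and $P_t=D(0,t]-e(0,t]$, so that $U_t=A_t-P_t$. Then $A_t=0$
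for $t<L$, and $A_t=\min\{A_{t-1}+\rho,\ P_{t-L}+K\}$ for $t\ge L$. We prove
\eqref{eq:pack} by induction on $T$. It is immediate if $T<L$ or $e_T=0$.
Otherwise $P_T=A_T$. Let $v$ be the last index in $[L,T]$ with
$A_v=P_{v-L}+K$, and put $J=(v-L,T]$. Then $A_T=P_{v-L}+K+\rho(T-v)$, so
\[
 e(0,T]=e(0,v-L]+D(J)-K-\rho(|J|-L),
\]
and the induction hypothesis applies at $v-L$. If there is no such $v$, then
$A_T=\rho(T-L+1)$, and the single interval $J=(0,T]$ gives \eqref{eq:pack}.
\end{proof}

\section{The lost-sales approximation}\label{sec:ls}

We first develop a lower bound for both models. We then use its stopping
boundary to choose a target and a cap.

\subsection{A stopping problem and its boundary}

For $d\ge0$, which represents the average of $e_t$, put
\[
 r=\mu-d,\qquad w_t=r-D_t,\qquad W_k=w(0,k],\qquad M_j=\max_{0\le k\le j}W_k.
\]
The walk $W$ has drift $-d$. For $0\le j\le L$, define
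\[
 V_j(y)=V_j(y;d)=\sup_\tau\ \E\bigl[(y+W_\tau)\mathbf 1_{\{\tau\le j\}}\bigr],
\]
where $\tau$ ranges over stopping times with values in $\{0,\dots,j,\infty\}$.
Backward induction gives $V_0(y)=y^+$ and
$V_j(y)=\max\{y,\E V_{j-1}(y+w_1)\}$. The function $V_j$ is at least $y^+$,
nondecreasing in $j$, nonincreasing in $d$, and Lipschitz in $(y,d)$.

\begin{lemma}\label{lem:boundary}
Let $d>0$. There are unique numbers $a_0=0$ and $a_1,\dots,a_L\ge0$ such that
each
\[
 \xi_j=\max_{0\le k\le j}(W_k-a_{j-k})
\]
has mean zero. Write $a=a_L$ and $\xi=\xi_L$. For $0\le j\le L$ the following
hold.
\begin{enumerate}
\item[(i)] $V_j(y)=\E(y+\xi_j)^+$, and $V_j(y)=y$ if and only if $y\ge a_j$.
The first $k$ with $y+W_k\ge a_{L-k}$ is an optimal stopping time for $V_L(y)$.
\item[(ii)] $a_j\le a$ and $\E M_j\le a$.
\item[(iii)] $\E\max_{k\le j}(-w(0,k]-a)^+=\E\max_{k\le j}(-w(k,j]-a)^+\le dj$.
\end{enumerate}
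\end{lemma}

\begin{proof}
We use induction on $j$. We have $\xi_j=\max\{-a_j,\zeta\}$, where
$\zeta=w_1+\xi'_{j-1}$ and $\xi'_{j-1}$ is an independent copy of $\xi_{j-1}$.
Thus $\E\zeta=-d$. The continuous function $\alpha\mapsto\E\max\{-\alpha,\zeta\}$
is nonnegative at zero, tends to $-d$, and decreases strictly while it exceeds
$-d$. It therefore has a unique root $a_j\ge0$, and $\Prb(\zeta<-a_j)>0$.

By the induction hypothesis, $V_j(y)=\max\{y,\E(y+\zeta)^+\}$. If $y\ge a_j$,
then $\E(y+\xi_j)^+=y\ge\E(y+\zeta)^+$. If $y<a_j$, then
$(y+\xi_j)^+=(y+\zeta)^+$. In that case $y+\xi_j$ is negative with positive
probability, so $\E(y+\xi_j)^+>y$. This proves (i).

Since $V_j\le V_L$, part (i) gives $a_j\le a$. Hence
$\xi_j\ge\max\{W_j,M_j-a\}$, and taking means gives (ii). Subtracting $W_j$
gives $\E(M_j-W_j-a)^+\le dj$. Now $M_j-W_j=\max_{k\le j}(-w(k,j])$, and
reversing the order of the increments gives the equality in (iii).
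\end{proof}

For dual sourcing, define
\[
 \Phi(x,d)=(h+b)\,\E V_L(x-N;d)-b(x-\E N)+cd.
\]
When $d>0$, Lemma~\ref{lem:boundary}(i) and \eqref{eq:G} show that
$\Phi(x,d)=\E G(x+\xi)+cd$.

\begin{lemma}\label{lem:lower}
For dual sourcing, $\OPT\ge\inf\{\Phi(x,d):x\in\R,\ 0\le d\le\mu\}$. For lost
sales, $\OPT\ge\inf_{0<d\le\mu}\{h\,a(d)+cd\}$, where $a(d)$ is the value of
$a$ at $d$.
\end{lemma}

\begin{proof}
Fix a policy of finite cost. Appendix~\ref{app:avg} gives $x\in\R$,
$d\in[0,\mu]$, and horizons $T_n\to\infty$ with the following property.
Averaged over $L<t\le T_n+L$, the means $\E e_t$ converge to $d$, and
\begin{equation}\label{eq:avg}
 z_{t,k}:=\E\bigl[X_{t-k}+q(t-k,t]\bigr]\quad\text{converge to}\quad x+kr,
 \qquad 0\le k\le L.
\end{equation}
Let $N$ be independent of the system, with $N=0$ for lost sales. Take an
optimal rule $\tau$ for $V_L(x-N;d)$, and apply it to the reversed demands
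$D_t,D_{t-1},\dots,D_{t-L+1}$. Since $e\ge0$,
\[
 X_t\ge X_{t-k}+q(t-k,t]-D(t-k,t].
\]
For $k\le L$, the variable $X_{t-k}+q(t-k,t]$ is $\mathcal F_{t-k}$-measurable.
The event $\{\tau=k\}$ depends only on $N$ and $D_{t-k+1},\dots,D_t$, so the two
are independent. Therefore
\[
 \E(X_t-N)^+\ge\sum_{k=0}^L
 \E\bigl[(z_{t,k}-D(t-k,t]-N)\mathbf 1_{\{\tau=k\}}\bigr].
\]
By \eqref{eq:avg}, the time average of the right side tends to $\E V_L(x-N;d)$.
For dual sourcing, \eqref{eq:G} now gives $C(\pi)\ge\Phi(x,d)$.

For lost sales, $X_t\ge0$ gives $x\ge V_L(x;d)$, and $C(\pi)\ge hx+cd$. Let
$d'=\max\{d,\varepsilon\}$ with $0<\varepsilon<\mu$. Then $V_L(x;d')=x$, so
$a(d')\le x$ and $h\,a(d')+cd'\le C(\pi)+c\varepsilon$.
\end{proof}

\subsection{Shifted blocks and the uniform factor}

Put $\theta=2-1/L$. Let $\xi^{(t)}$ denote $\xi$ evaluated on the reversed
increments $w_t,\dots,w_{t-L+1}$. The next lemma supplies the policy for both
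models.

\begin{lemma}\label{lem:block}
Let $0<d\le\mu$, and take
\begin{equation}\label{eq:par}
 \rho=r+a/L,\qquad K=Lr+\theta a.
\end{equation}
Then $0\le U_t\le\xi^{(t)}+\theta a$ for $t\ge L$, and
$\limsup_T\E e(0,T]/T\le\theta d$.
\end{lemma}

\begin{proof}
The first term in \eqref{eq:env} equals $w(t-L,t]+\theta a$, which is at most
$\xi^{(t)}+\theta a$. For $k<L$, the remaining terms satisfy
\[
 w(t-k,t]+\frac{ka}L\le\xi^{(t)}+a+\frac{(L-1)a}L=\xi^{(t)}+\theta a.
\]

With the parameters \eqref{eq:par}, an interval $J$ contributes
\begin{equation}\label{eq:piece}
 -w(J)-a\Bigl(1+\frac{|J|-1}{L}\Bigr)
\end{equation}
to \eqref{eq:pack}. Extend the i.i.d.\ sequence to all integer times. Partition
time into blocks of $L$ periods, using one of the $L$ possible shifts. The
blocks cut $J$ into \emph{pieces}. Each of the $|J|-1$ gaps inside $J$ is cut
by exactly one shift, so the average number of pieces is $1+(|J|-1)/L$. Thus
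\eqref{eq:piece} is the average over shifts of the sum of $-w(I)-a$ over the
pieces $I$ of $J$.

Fix a shift and a family of disjoint long intervals. A long interval cannot lie
strictly inside a block. Each piece is therefore either a prefix of its block,
possibly the whole block, or a proper suffix. By disjointness, a block has at
most one piece of each kind. Its contribution is at most
\[
 \max_{I\text{ prefix}}(-w(I)-a)^++\max_{I\text{ proper suffix}}(-w(I)-a)^+.
\]
This bound does not depend on the family. By Lemma~\ref{lem:boundary}(iii),
its mean is at most $dL+d(L-1)=\theta dL$. At most $T/L+2$ blocks meet $(0,T]$,
so \eqref{eq:pack} gives the claim.
\end{proof}

\begin{proof}[Proof of the lost-sales guarantee in Theorem~\ref{thm:main}]
Use \eqref{eq:par} with $s=0$. Since $\E\xi=0$, Lemma~\ref{lem:block} bounds
the cost by $\theta(ha+cd)$. Take the infimum over $d$ and apply
Lemma~\ref{lem:lower}.
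\end{proof}

\section{The dual-sourcing approximation}\label{sec:ds}

With backlogging, the lower bound charges $\E G(x+\xi)$ instead of $ha$. The
state $\xi$ may seldom reach its floor $-a$, so this charge need not control
$a$ for an arbitrary $d$. We show that it does so near a minimizer of $\Phi$.

\subsection{Growth of the boundary and choice of the express rate}

\begin{lemma}\label{lem:star}
For $d>0$ and $0\le j\le L$, we have $a_j\ge ja/L$.
\end{lemma}

\begin{proof}
Let $j\ge1$, and let $\tau$ be a stopping time for $W$ bounded by $L$. Let $B$
be an independent uniformly random $j$-element subset of $\{1,\dots,L\}$.
Averaging $\frac Lj\,w(B\cap(0,\tau])$ over $B$ gives $W_\tau$. By Jensen's
inequality,
\[
 \E(y+W_\tau)^+\le\frac Lj\,\E\Bigl(\frac{jy}L+w(B\cap(0,\tau])\Bigr)^+.
\]
Condition on $B=\{i_1<\dots<i_j\}$ and on the increments outside $B$. For
$k<j$, the event $\{|B\cap(0,\tau]|\le k\}$ equals $\{\tau<i_{k+1}\}$ and is
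determined by $w_{i_1},\dots,w_{i_k}$. Hence $|B\cap(0,\tau]|$ is a stopping
time for the walk with increments $w_{i_1},\dots,w_{i_j}$. Since $V_j(y)$ is
also the supremum of $\E(y+W_\tau)^+$ over $\tau\le j$, we obtain
$V_L(y)\le\frac LjV_j(jy/L)$. At $y=La_j/j$ the right side equals $y$.
Lemma~\ref{lem:boundary}(i) then gives $a\le La_j/j$.
\end{proof}

Put $\kappa=c/(bL)$. This compares the express premium with the cost of
backlogging one unit for $L$ periods.

\begin{lemma}\label{lem:cal}
Either an express-only policy is optimal, or for every $\varepsilon>0$ there
are $x\in\R$ and $d\in(0,\mu)$ such that $g:=\E G(x+\xi)$ satisfies
\begin{equation}\label{eq:cal}
 g+cd\le\OPT+\varepsilon,\qquad (1-\kappa)\,m\,a\le g.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi$ is continuous, and $\Phi(x,d)\ge G(x)+cd$. Equality holds
for $d\ge\mu$, because the walk then cannot rise. Hence $\Phi$ attains its
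minimum over $\R\times[0,\infty)$ at some $(x_0,d_0)$ with $d_0\le\mu$. By
Lemma~\ref{lem:lower}, $\Phi(x_0,d_0)\le\OPT$. If $d_0=\mu$, the express-only
policy with $s=x_0$ attains this value.

Otherwise, take $(x,d)=(x_0+\eta L,\ d_0+\eta)$ with $0<\eta<\mu-d_0$. For
small $\eta$, continuity gives the first inequality in \eqref{eq:cal}. Let
$\tau$ be the rule of Lemma~\ref{lem:boundary}(i) at $d$, started from $x-N$.
Put
\[
 H=\E V_L(x-N;d),\qquad \bar n=\E\bigl[(L-\tau)\mathbf 1_{\{\tau\le L\}}\bigr].
\]
Returning from $(x,d)$ to $(x_0,d_0)$ lowers the payoff at time $k$ by
$\eta(L-k)$. Using the same rule there gives $\E V_L(x_0-N;d_0)\ge H-\eta\bar n$.
Consequently,
\[
 0\le\Phi(x,d)-\Phi(x_0,d_0)\le\eta\bigl((h+b)\bar n-bL+c\bigr),
\]
so $\bar n\ge(1-\kappa)bL/(h+b)$. When the rule stops, its payoff is at least
$a_{L-\tau}$, which is at least $(L-\tau)a/L$ by Lemma~\ref{lem:star}. Thus
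$H\ge\bar n a/L$. Finally, $g\ge h\,\E(x+\xi-N)^+=hH\ge(1-\kappa)ma$.
\end{proof}

\subsection{Two policies that cover all parameters}

\begin{proof}[Proof of the dual-sourcing guarantee in Theorem~\ref{thm:main}]
We may assume that \eqref{eq:cal} holds. The first candidate is the
regular-only policy with $S=x+Lr$. Its state has the law of $x+W_L$. We have
$W_L\le\xi$ and $\E(\xi-W_L)=dL$, and the slope of $G$ is at least $-b$. Its
cost $C_0$ therefore satisfies
\[
 C_0\le g+bLd=g+cd/\kappa.
\]
For $\kappa\ge1$ this recovers the optimality of single sourcing \cite{SJS}.
Assume now that $\kappa<1$.

The second candidate uses \eqref{eq:par}. We evaluate two trial values of $s$.
For $t\ge L$, Lemma~\ref{lem:block} gives $x-\theta a+U_t\le x+\xi^{(t)}$.
Hence
\[
 \E G(x-\theta a+U_t)\le g+b(\theta a-\E U_t).
\]
Also $U_t\ge0$, and $G(x)\le g$ by Jensen's inequality. Hence
\[
 \E G(x+U_t)\le g+h\,\E U_t.
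\]
Average these inequalities with weights $h/(h+b)$ and $b/(h+b)$. The unknown
mean $\E U_t$ cancels. By convexity of $G$, the express target
\begin{equation}\label{eq:s}
 s=x-\frac{h}{h+b}\,\theta a
\end{equation}
satisfies $\E G(s+U_t)\le g+\theta ma$. By Lemma~\ref{lem:block} and
\eqref{eq:cal}, the cost $C_1$ of this policy satisfies
\[
 C_1\le g+\frac{\theta g}{1-\kappa}+\theta cd.
\]
It follows that
\[
 \min\{C_0,C_1\}\le\kappa C_0+(1-\kappa)C_1
 \le(1+\theta)g+\bigl(1+\theta(1-\kappa)\bigr)cd
 \le(1+\theta)(\OPT+\varepsilon).
\]
Since $1+\theta=3-1/L$ and $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Uniform guarantees for long lead times}\label{sec:long}

We now take $K=L\rho$ with $\rho\le r$. This removes the extra inventory in
Lemma~\ref{lem:block}, at the price of an extra express rate that is small when
$\gamma$ is small. Put
\[
 \nu=\frac{4a+4\sqrt{adL}}{L},\qquad\text{so that}\qquad
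 c\nu=4\gamma\,ma+4\sqrt{\gamma\cdot ma\cdot cd}.
\]

\begin{lemma}\label{lem:rise}
Let $0<d\le\mu$, $0\le\rho\le r$, and $K=L\rho$. Then
$\limsup_T\E e(0,T]/T\le\mu-\rho+\nu$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:pack} equals $D(0,T]-\rho T$ plus the sum of
$\rho-D_t\le w_t$ over the periods not covered by $\mathcal J$. Take $T$ to be
a multiple of $L$ and divide $(0,T]$ into blocks of $L$ periods. The uncovered
part of each block is a single interval, possibly empty. It therefore suffices
to show that $\E\bar R\le L\nu$, where
\[
 R_k=\max_{0\le i\le k}(W_k-W_i),\qquad \bar R=\max_{k\le L}R_k.
\]

The variable $R_k$ has the law of $M_k$, so $\E R_k\le a$. Also
$\E(-W_i)^+=di+\E W_i^+\le di+a$ for $i\le L$. Put
$j=\lfloor\sqrt{aL/d}\rfloor+1$ and $y_0=2(a+d(j-1))$. Markov's inequality
gives $\Prb(W_i\ge-y_0)\ge1/2$ for $i\le\min\{j-1,L\}$.

Let $\mathcal G$ consist of $L$ and the positive multiples of $j$ below $L$,
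and fix $y\ge0$. When $R$ first exceeds $y+y_0$, the next point of $\mathcal G$
is at most $j-1$ steps away. With conditional probability at least $1/2$, the
process $R$ exceeds $y$ at that point. Thus
$\Prb(\bar R>y+y_0)\le2\sum_{k\in\mathcal G}\Prb(R_k>y)$. Integrating over $y$
gives
\[
 \E\bar R\le y_0+2a\lceil L/j\rceil\le4a+4\sqrt{adL}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
For lost sales take $\rho=r$. By \eqref{eq:env}, $\E U_t\le\E M_L\le a$. The
cost is at most $ha+cd+c\nu\le(1+4\gamma+2\sqrt\gamma)(ha+cd)$, and
Lemma~\ref{lem:lower} applies.

For dual sourcing, the case $\gamma>1/2$ follows from Theorem~\ref{thm:main}.
Let $\gamma\le1/2$, assume \eqref{eq:cal}, and put $\Psi=g+cd$. Since
$\kappa\le\gamma$, we have $ma\le2g$. Therefore
\begin{equation}\label{eq:small}
 c\nu\le(8\gamma+2\sqrt{2\gamma})\Psi\le9\sqrt\gamma\,\Psi,\qquad
 ba\le2(1+b/h)\Psi.
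\end{equation}
Put $\delta=\sqrt{ba\nu/c}$. We claim that some capped policy costs at most
\begin{equation}\label{eq:goal}
 \Psi+c\nu+2\sqrt{ba\cdot c\nu}.
\end{equation}
If $\delta>r$, the express-only policy with $s=x$ costs
$G(x)+c\mu\le\Psi+c\delta$, which suffices. Otherwise take $\rho=r-\delta$ and
$K=L\rho$. For any real $u$, put $W^u_k=ku-D(0,k]$, $M^u=\max_{k\le L}W^u_k$,
and $f(u)=\E M^u$. The function $f$ is nonnegative and convex, and
$f(r)\le a$. Take $s=x-f(\rho)$.

We first show that $\E G(s+M^\rho)\le g$. By \eqref{eq:G}, it is enough to show
that $\E(y+M^\rho-f(\rho))^+\le V_L(y)$ for all $y$. Put $z=f(\rho)-y$. If
$z<0$, the left side equals $y$. If $z\ge0$, let $\tau$ be the first $k$ with
$W^\rho_k>z$. After $\tau$, the maximum rises further by at most $f(\rho)$ in
conditional mean. Since $W^\rho\le W$,
\[
 \E(M^\rho-z)^+\le
 \E\bigl[(W^\rho_\tau+f(\rho)-z)\mathbf 1_{\{\tau\le L\}}\bigr]\le V_L(y).
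\]
By \eqref{eq:env}, $U_t$ is at most a variable with the law of $M^\rho$. Hence
\begin{equation}\label{eq:gap}
 \E G(s+U_t)\le g+b\bigl(f(\rho)-\E U_t\bigr).
\end{equation}

Next, $U_t\ge\max_{k\le L}(q(t-k,t]-D(t-k,t])$, and the orders in this maximum
are independent of its demands. Jensen's inequality lets us replace the orders
by their means, and then by their time averages. The orders are bounded, and
$q(0,T]\ge D(0,T]-e(0,T]$. By Lemma~\ref{lem:rise}, their average is
asymptotically at least $\rho-\nu$. The average of $\E U_t$ is therefore
asymptotically at least $f(\rho-\nu)$.

If $a>0$, convexity gives
$f(\rho)-f(\rho-\nu)\le\nu(f(r)-f(\rho))/\delta\le\nu a/\delta$. By
\eqref{eq:gap} and Lemma~\ref{lem:rise}, the cost is at most
$g+ba\nu/\delta+c(d+\delta+\nu)$, which equals \eqref{eq:goal}. If $a=0$, then
$\nu=\delta=0$ and the cost is at most $\Psi$. This proves the claim. Finally,
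\eqref{eq:small} and $\gamma\le1/2$ bound \eqref{eq:goal} by
$(1+17\sqrt{1+b/h}\,\gamma^{1/4})\Psi$. Let $\varepsilon\to0$ in
\eqref{eq:cal}.
\end{proof}

\section{Uncapped policies have no constant factor}\label{sec:sep}

Our example has steady demand with two kinds of downward shocks. A very rare
and very large shock defeats constant orders, which clear the surplus too
slowly. Smaller shocks on many scales defeat uncapped replacement, which
repeats each shock one lead time later. The second effect is measured by a
last passage value. Appendix~\ref{app:lpp} proves the estimate we need.

\begin{lemma}\label{lem:lpp}
For every $\Gamma'>0$ there are an integer $n$ and a random variable $Z\ge0$
with finite support, $\E Z^2\le1$, and $\Prb(Z=0)\ge1/2$, such that i.i.d.\
copies $Z_{i,j}$ satisfy
\[
 \E\max_{0\le i_1\le\dots\le i_n<n}\ \sum_{j=1}^nZ_{i_j,j}\ge\Gamma'n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
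Take $Z$ and $n$ from Lemma~\ref{lem:lpp} with $\Gamma'=\Gamma+2$, and fix
$L\ge n$. For a large number $Y\ge2$, let
\[
 D_t=B-Z_t-Y\beta_t,\qquad B=Y+\max Z,
\]
where the $Z_t$ are copies of $Z$, the $\beta_t$ are Bernoulli with mean
$1/(LY)$, and all are independent. Then $B-\mu\le2$ and $\Prb(D_t=B)\ge1/4$.

Put $I_t=X_t$ for lost sales and $I_t=X_t-B$ for dual sourcing, and write
$I_t^-=(-I_t)^+$. In dual sourcing $N$ is one period's demand, so
$G(y)\ge y-B+(b/4)(B-y)^+$. In both models, the expected cost of period $t$ is
therefore at least
\begin{equation}\label{eq:period}
 \E\bigl[I_t+(L+1)I_t^-+e_t\bigr]\ge\E\bigl[|I_t|+e_t\bigr].
\end{equation}

\emph{A capped policy.} Take $\rho=B-2$ and $K=L\rho$, with $s=B$ in dual
sourcing. Since $D_t\le\rho+2$, inequality \eqref{eq:pack} bounds the average
of $e_t$ by $2$. Kingman's inequality \cite{King} says that the supremum of a
random walk with mean step $-u<0$ and step variance $v$ has mean at most
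$v/(2u)$. Applying it to the steps $Z_t-2$ in \eqref{eq:env} gives
$\E U_t\le\frac12+LY\,\E\beta_t=\frac32$. In dual sourcing,
$G(B+U_t)=U_t+B-\mu\le U_t+2$. The cost is thus at most $6$ in each model.

\emph{BS and DI.} Put $p_t=D_t-e_t\in[0,D_t]$. Without a cap, there is a
constant $S'$ such that $p(t-L,t]=S'-I_t$ for all $t\ge L$. Summing over $t$
gives
\begin{equation}\label{eq:id}
 \frac1T\sum_{t=1}^T\E[I_t+e_t]=S'+\mu-\frac{L+1}T\,\E p(0,T]+o(1).
\end{equation}
Consider a span $(t_0,t_0+n(L+1)]$ with $t_0\ge0$. Identify $Z_{i,j}$ with
$Z_{t_0+iL+j}$. These periods are distinct because $L\ge n$. A sequence
$i_1\le\dots\le i_n$ selects $n$ periods of the span, and the other periods
split into $n$ windows of $L$ consecutive periods. On a window ending at $t$,
the sum of $p$ is at most $S'+I_t^-$. In a selected period, $p_t\le B-Z_t$.
Choosing the maximizing sequence and taking means gives
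\[
 \E\,p(\text{span})\le n(S'+B-\Gamma')+\sum_{t\in\text{span}}\E I_t^-.
\]
Sum over consecutive spans and substitute into \eqref{eq:id}. The average of
the left side of \eqref{eq:period} is asymptotically at least
$\Gamma'-(B-\mu)\ge\Gamma$.

\emph{CO and TBS.} Suppose a policy with constant order $\rho$ costs at most
$\Gamma$. By \eqref{eq:period}, the averages of $\E|I_t|$ and $\E e_t$ are
asymptotically at most $\Gamma$. Summing \eqref{eq:dyn} along horizons on which
$\E|I_T|$ stays bounded gives $\rho\ge\mu-\Gamma\ge B-\Gamma-2$. For $t\ge L$
it follows that
\[
 I_{t+k}-I_t\ge Y\beta(t,t+k]-k(\Gamma+2).
\]
With $k=\lfloor Y/(2\Gamma+4)\rfloor$, we obtain
\[
 \E|I_t|+\E|I_{t+k}|\ge\frac Y2\Bigl(1-\Bigl(1-\frac1{LY}\Bigr)^k\Bigr).
\]
The right side does not depend on the policy and tends to infinity with $Y$.
Choose $Y$ so that it exceeds $2\Gamma$. Averaging over $t$ gives a
contradiction.
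\end{proof}

\section{Policy parameters and continuous review}\label{sec:impl}

The parameters in Theorem~\ref{thm:main} require no optimization over pipeline
states. The recursion for $V_j$ has a scalar state and $L$ steps. For lost
sales, minimize $h\,a(d)+cd$ and use \eqref{eq:par}. For dual sourcing,
minimize $\Phi$, which is convex in its two variables, and perturb the
minimizer as in Lemma~\ref{lem:cal}. Then compare the policy given by
\eqref{eq:par} and \eqref{eq:s} with the regular-only and express-only
policies.

When demand is integer, the orders can be made integer at no cost. Run the
capped policy on paper and write $X_t=(X_0+A_t)-P_t$, as in
Lemma~\ref{lem:path}. Draw one uniform $\omega\in[0,1)$, and replace the two
terms by $\lfloor X_0+A_t+\omega\rfloor$ and $\lfloor P_t+\omega\rfloor$. All
orders are then nonnegative integers with unchanged means. The new state is a
mean-preserving rounding of $X_t$ to a neighboring integer. Since $G$ is linear
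between integers, the cost is unchanged.

The dual-sourcing guarantee also applies to the continuous-review model of
\cite{Xin22,TX}, with no limit and no restriction on the costs. The cap here
limits the quantity per review, whereas those papers limit order frequency.

\begin{corollary}
Consider continuous-review dual sourcing with Poisson demand and any fixed lead
times and costs. For every $\varepsilon>0$, some capped dual-index policy with
a short review interval, rounded as above, costs at most $3\,\OPT+\varepsilon$.
\end{corollary}

\begin{proof}
Let $\lambda$ be the demand rate and $n\Delta$ the lead-time difference. The
inventory cost is the time average of $G$ at the express position, with $N$
equal to demand over the express lead time. Sample any policy at times
$\varphi+k\Delta$, where $\varphi$ is independent and uniform on $[0,\Delta)$.
The result is an admissible policy for \eqref{eq:dyn} with $L=n$ and premium
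$c/\Delta$, and its cost is no larger. The periodic optimum is thus at most the
continuous one. Conversely, run a periodic policy by ordering only at multiples
of $\Delta$. Between reviews the position falls by at most $\lambda\Delta$ in
mean, which adds at most $b\lambda\Delta$ to the cost. Apply
Theorem~\ref{thm:main} and take $n$ large.
\end{proof}

\section{Conclusion}

Capped policies are within a constant factor of optimal for every i.i.d.\
demand with finite mean. The factor is at most three for dual sourcing and at
most two for lost sales, and it tends to one for long lead times uniformly in
the demand law. Choosing the better of the two uncapped families gives no
constant factor in either model.

Three questions remain. The first is the exact worst-case ratio of each capped
class, since we do not claim that two or three is tight. The block argument can
charge one large demand to both a prefix and a suffix, and the dual-sourcing
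proof uses no lower bound on $U_t$ other than zero. The second is the best
distribution-free rate in Theorem~\ref{thm:long}. The third is whether a
constant factor survives for correlated demand, where time reversal is no
longer available.

\appendix

\section{Time averaging}\label{app:avg}

We prove \eqref{eq:avg} without assuming stationarity. Since $G$ grows linearly
at infinity, a policy of finite cost has $\sum_{t\le T}\E|X_t|=O(T)$. Hence
there are $T_n\to\infty$ for which $\sum_{j=0}^L\E|X_{T_n+j}|$ is bounded. By
\eqref{eq:dyn},
\[
 \E q_t+\E e_t\le\mu+\E|X_t|+\E|X_{t-1}|,
\]
so $\E q_t$ and $\E e_t$ are bounded on $(T_n,T_n+L]$, uniformly in $n$.
Summing \eqref{eq:dyn} gives $\E(q+e)(0,T_n]/T_n\to\mu$. Along a subsequence,
the averages of $\E X_t$, $\E e_t$, and $\E q_t$ over $(0,T_n]$ therefore
converge to some $x$, $d\in[0,\mu]$, and $r=\mu-d$. Shifting the range of
summation by at most $L$ changes each sum by a bounded amount. This proves
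\eqref{eq:avg}. Costs are nonnegative, so their averages over $(L,T_n+L]$ have
limit superior at most $C(\pi)$.

\section{The percolation estimate}\label{app:lpp}

Lemma~\ref{lem:lpp} can be deduced from the theorem of Ganguly, Ginsburg, and
Nam \cite{GGN} that finite variance permits superlinear last passage times. For
completeness we give a short proof. It follows their idea of collecting a gain
at each of many scales.

\begin{proof}[Proof of Lemma~\ref{lem:lpp}]
Consider finitely many independent homogeneous Poisson processes in the plane.
The points of process $i$ have intensity $\lambda_i$ and weight $y_i$. Put
$\sigma^2=\sum_i\lambda_iy_i^2$. A \emph{chain} is a set of points that
increases in both coordinates. By area-preserving rescaling, the expected
maximum weight of a chain in a rectangle depends only on its area. Write
$\Lambda(t)$ for this value when the area is $t^2$. Concatenating squares along
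the diagonal shows that $\Lambda$ is superadditive. So if $\Lambda(t_0)>zt_0$
for one $t_0$, then $\Lambda(t)\ge zt$ for all large $t$. Call such a system
\emph{$z$-good}. One process of intensity $1$ and weight $2$ is $1$-good,
because $\Lambda(1)\ge2(1-e^{-1})>1$.

Suppose a system is $z$-good with $z\ge1$. Add a process of weight $R$ and
intensity $R^{-2}$, which raises $\sigma^2$ by one. Put $l=(6z)^{1/3}>1.8$. In
the square $[0,lR]^2$, consider the window
\[
 \{(uR,vR):\ l/3\le u\le2l/3,\ |v-u|\le1/l\}.
\]
It has area $2R^2/3$, so it contains a new point with probability
$1-e^{-2/3}>0.48$. In that event, choose one such point $(uR,vR)$ and join it
to the best chains of old points in the rectangles below and above it. Both
rectangles have area of order $R^2$, since $l/3>1/l$. We have
\[
 \sqrt{uv}=\frac{u+v}2-\frac{(u-v)^2}{2(\sqrt u+\sqrt v)^2}
 \ge\frac{u+v}2-\frac3{2l^3},
\]
and the same bound holds for $l-u$ and $l-v$. For large $R$, the conditional
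mean weight of the resulting chain is at least
$R+zR(l-3/l^3)=zlR+R/2$. If the window is empty, the old points give at least
$zlR$. The new system therefore has
\[
 \frac{\Lambda(lR)}{lR}\ge z+\frac{0.24}l>z+\frac{z^{-1/3}}8.
\]
After $k$ such steps, $\sigma^2=4+k$ and the system is $z_k$-good, where
$z_{k+1}=z_k+z_k^{-1/3}/8$. The sequence increases, so
$z_k\ge kz_k^{-1/3}/8$, that is, $z_k\ge(k/8)^{3/4}$. Hence
$z_k/\sigma\to\infty$, and we can fix a system and $t$ with
$\Lambda(t)>\Gamma'\sigma t$.

Divide $[0,t]^2$ into $n^2$ equal cells. Let $Z_{i,j}$ be $n/(\sigma t)$ times
the largest weight in the cell in row $i$ and column $j$, or zero if the cell
is empty. These variables are i.i.d.\ with finite support and
$\E Z_{i,j}^2\le1$. For large $n$ they vanish with probability at least $1/2$.
Almost surely, for all large $n$, the finitely many points lie in distinct
columns. Every chain is then contained in a selection of one cell per column
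with nondecreasing rows. By Fatou's lemma, the expectation in the lemma,
divided by $n$, has limit inferior at least $\Lambda(t)/(\sigma t)>\Gamma'$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AV} G.~Allon and J.~A. Van Mieghem. Global dual sourcing: Tailored
base-surge allocation to near- and offshore production. \emph{Management Sci.}
56:110--124, 2010.
\bibitem{BV} M.~Bijvank and I.~F.~A. Vis. Lost-sales inventory theory: A
review. \emph{European J. Oper. Res.} 215:1--13, 2011.
\bibitem{CLX} X.~Chen, S.~Li, and W.~Xie. Optimality gap of tailored base-surge
policies decays exponentially in regular-source lead times for dual-sourcing
models. Optimization Online, 2026.
\bibitem{DLT} D.~A. Darling, T.~Liggett, and H.~M. Taylor. Optimal stopping for
partial sums. \emph{Ann. Math. Statist.} 43:1363--1368, 1972.
\bibitem{Fuk} Y.~Fukuda. Optimal policies for the inventory problem with
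negotiable leadtime. \emph{Management Sci.} 10:690--708, 1964.
\bibitem{GGN} S.~Ganguly, V.~Ginsburg, and K.~Nam. Last passage percolation in
hierarchical environments. arXiv:2411.08018.
\bibitem{G16} D.~A. Goldberg, D.~A. Katz-Rogozhnikov, Y.~Lu, M.~Sharma, and
M.~S. Squillante. Asymptotic optimality of constant-order policies for lost
sales inventory models with large lead times. \emph{Math. Oper. Res.}
41:898--913, 2016.
\bibitem{Hu} M.~Hu. A 1.932 guarantee for $(r,Q)$ policies in continuous-review
lost-sales inventory systems. arXiv:2610.34576, 2026.
\bibitem{Huh} W.~T. Huh, G.~Janakiraman, J.~A. Muckstadt, and
P.~Rusmevichientong. Asymptotic optimality of order-up-to policies in lost
sales inventory systems. \emph{Management Sci.} 55:404--420, 2009.
\bibitem{JSS15} G.~Janakiraman, S.~Seshadri, and A.~Sheopuri. Analysis of
tailored base-surge policies in dual sourcing inventory systems.
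\emph{Management Sci.} 61:1547--1561, 2015.
\bibitem{JT} S.~G. Johansen and A.~Thorstenson. Pure and restricted base-stock
policies for the lost-sales inventory system with periodic review and constant
lead times. 15th International Symposium on Inventories, 2008.
\bibitem{King} J.~F.~C. Kingman. Some inequalities for the queue GI/G/1.
\emph{Biometrika} 49:315--324, 1962.
\bibitem{LJN} R.~Levi, G.~Janakiraman, and M.~Nagarajan. A 2-approximation
algorithm for stochastic inventory control models with lost sales.
\emph{Math. Oper. Res.} 33:351--374, 2008.
\bibitem{MDAD} P.~Moradi, M.~Drent, J.~Arts, and C.~Drent. Asymptotic
optimality of inventory projection in dual-sourcing systems. arXiv:2207.12182.
\bibitem{Rei} M.~I. Reiman. A new and simple policy for the continuous review
lost sales inventory model. Working paper, 2004.
\bibitem{SJS} A.~Sheopuri, G.~Janakiraman, and S.~Seshadri. New policies for
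the stochastic inventory control problem with two supply sources.
\emph{Oper. Res.} 58:734--745, 2010.
\bibitem{SV} J.~Sun and J.~A. Van Mieghem. Robust dual sourcing inventory
management: Optimality of capped dual index policies and smoothing.
\emph{Manufacturing Service Oper. Management} 21:912--931, 2019.
\bibitem{TX} W.~Tong and Y.~Xu. Improved asymptotic approximation guarantees
for continuous-review lost-sales and dual-sourcing inventory models.
arXiv:2611.24889, 2026.
\bibitem{VS} S.~Veeraraghavan and A.~Scheller-Wolf. Now or later: A simple
policy for effective dual sourcing in capacitated systems. \emph{Oper. Res.}
56:850--864, 2008.
\bibitem{Xin21} L.~Xin. Understanding the performance of capped base-stock
policies in lost-sales inventory models. \emph{Oper. Res.} 69:61--70, 2021.
\bibitem{Xin22} L.~Xin. 1.79-approximation algorithms for continuous review
single-sourcing lost-sales and dual-sourcing inventory models.
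\emph{Oper. Res.} 70:111--128, 2022.
\bibitem{Xin26} L.~Xin. Preprint proving a $7/3$ guarantee for periodic-review
capped base-stock policies, 2026. Cited as reported in \cite{TX,Hu}.
\bibitem{XG16} L.~Xin and D.~A. Goldberg. Optimality gap of constant-order
policies decays exponentially in the lead time for lost sales models.
\emph{Oper. Res.} 64:1556--1565, 2016.
\bibitem{XG18} L.~Xin and D.~A. Goldberg. Asymptotic optimality of tailored
base-surge policies in dual-sourcing inventory systems. \emph{Management Sci.}
64:437--452, 2018.
\end{thebibliography}

\end{document}
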